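\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Borderline regularity criteria at one scale without pressure\\ for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a suitable weak solution of the 3D Navier--Stokes equations is regular in $Q(1/2)$, with a universal bound on its vorticity, provided that
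$$\|u\|_{L^{5/2,1}(Q(1))}\le\eps .$$
The same is true when $u$ is small in $L^1_tL^\infty_x$, in $L^{p,1}_tL^{q,\infty}_x$ with $2/p+3/q=2$ and $1<p<\infty$, or in any $L^p_tL^q_x$ with $2/p+3/q<2$. The earlier criteria without pressure required both $2/p+3/q<2$ and $p\ge2$. Using fast vortex rings, we also show that the vorticity bound fails whenever $2/p+3/q>2$. In particular, the exponent $5/2$ cannot be lowered in this estimate.
\end{abstract}

\section{Introduction}

We study the interior regularity of solutions to the three-dimensional Navier--Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
with velocity $u$, pressure $\Pi$ and vorticity $\omega=\curl u$. Our solutions are suitable (Definition \ref{def}), so they satisfy the local energy inequality
\begin{equation}\label{LEI}
(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\Div\big(|u|^2u+2\Pi u\big)\le0
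\end{equation}
in the sense of distributions.

We write $Q(r)=B(r)\times(-r^2,0)$. In a mixed norm such as $L^p_tL^q_x$ the spatial norm is taken first. Two indices on the same letter always indicate a Lorentz space: if $f^*$ is the decreasing rearrangement of $|f|$, then
$$\|f\|_{L^{p,1}}=\int_0^\infty s^{1/p}f^*(s)\,\frac{ds}s,\qquad \|f\|_{L^{q,\infty}}=\sup_{s>0}s^{1/q}f^*(s).$$

The partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN} rests on criteria which deduce boundedness of $u$ from smallness on a single cylinder. In the form due to Lin \cite{Lin} and to Ladyzhenskaya and Seregin \cite{LS}, the hypothesis is $\iint_{Q(1)}|u|^3+|\Pi|^{3/2}\le\eps$. Following Guevara and Phuc \cite{GP}, He, Wang and Zhou \cite{HWZ} weakened it to
\begin{equation}\label{HWZ}
\|u\|_{L^p_tL^q_x(Q(1))}+\|\Pi\|_{L^1(Q(1))}\le\eps,\qquad 2/p+3/q<2 .
\end{equation}
For related criteria in Lorentz spaces, see \cite{WWY}.

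Wolf \cite{Wolf} removed the pressure from the hypothesis. He showed that $u\in L^\infty(Q(1/2))$ if, for an absolute constant $\eps$,
\begin{equation}\label{wolf}
\iint_{Q(1)}|u|^3\le\eps .
\end{equation}
Chae and Wolf \cite{CW} treated $L^\infty_tL^q_x$ with $q>3/2$. The exponent $3$ in \eqref{wolf} was lowered to $20/7$ by Jiu, Wang and Zhou \cite{JWZ}, and then to any number larger than $5/2$ by Wang, Wu and Zhou \cite{WWZ}. Kwon \cite{Kwon} covered $L^p_tL^q_x$ with $2/p+3/q<2$ and $p,q>2$. The best result known to us is that of Li, Wang and Zhou \cite{LWZ}:
\begin{equation}\label{LWZ}
\|u\|_{L^p_tL^q_x(Q(1))}\le\eps,\qquad 2/p+3/q<2,\quad p\ge2 .
\end{equation}
When smallness is assumed at all scales, Gustafson, Kang and Tsai \cite{GKT} allow $1\le 2/p+3/q\le2$ and $1\le p,q\le\infty$. It is asked in \cite{LWZ} whether this range can be reached at one scale, and it is suggested there that the restriction $p\ge2$ may be sharp.

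We remove this restriction, reach the line $2/p+3/q=2$ in the Lorentz scale, and show that no estimate holds beyond the line. The quantity we work with is the kinetic energy modulo gradients. For a ball $B$ and a closed interval $I$, put
\begin{equation}\label{Edef}
[f]_B=\min_{H\in H^1(B)}\|f-\nabla H\|_{L^2(B)},\qquad
E(B,I)=\sup_{t\in I}\,[u(t)]_B^2+\int_I\int_B|\omega|^2 .
\end{equation}
Our hypothesis is that $u=u_1+u_2$, where
\begin{equation}\label{H}
\|u_1\|_{L^1_tL^\infty_x(Q(1))}+\|u_2\|_{L^{p,1}_tL^{q,\infty}_x(Q(1))}\le\eps,\qquad \frac2p+\frac3q=2,\quad 1<p<\infty .
\end{equation}
The two parts need not be divergence free. The first result takes the place of the Caccioppoli inequalities in the papers above.

\begin{prop}\label{prop}
There are positive constants $\eps_0$, $C$ and $\rho\le1/100$, depending only on $p$, with the following property. If $(u,\Pi)$ is a suitable weak solution in $Q(1)$ and \eqref{H} holds with $\eps\le\eps_0$, then
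$$E\big(B(x,\rho),[t-\rho^2,t]\big)\le C\eps^{1/7}\qquad\text{for all }|x|\le\tfrac34,\ -\tfrac34\le t\le0 .$$
\end{prop}

From it we derive the main theorem.

\begin{theorem}\label{main}
For each $1<p<\infty$ there are positive constants $\eps$ and $C$ such that every suitable weak solution in $Q(1)$ satisfying \eqref{H} belongs to $L^\infty(Q(1/2))$, and
\begin{equation}\label{est}
\|\omega\|_{L^\infty(Q(1/2))}\le C\|u\|_{L^1(Q(1))} .
\end{equation}
\end{theorem}

\begin{coro}\label{cor}
The conclusions of Theorem \ref{main} hold under each of the following conditions, with $\eps$ and $C$ depending only on the exponents:
\begin{enumerate}[\rm(1)]
\item $\|u\|_{L^{5/2,1}(Q(1))}\le\eps$;
\item $\iint_{Q(1)}|u|^{5/2}\log^\beta(e+|u|)\le\eps$, where $\beta>3/2$;
\item $\iint_{Q(1)}|u|^{5/2}\le\eps\log^{-3/2}\big(e+\iint_{Q(1)}|u|^{10/3}\big)$;
\item $\|u\|_{L^p_tL^q_x(Q(1))}\le\eps$, where $1\le p,q\le\infty$, and either $2/p+3/q<2$ or $(p,q)=(1,\infty)$.
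\end{enumerate}
\end{coro}

The bound \eqref{est} is stated for the vorticity because Serrin's solutions $u=c(t)\nabla H(x)$, $\Delta H=0$, rule out such a bound for $u$ or $\nabla u$ \cite{Serrin}. The next theorem shows that the line $2/p+3/q=2$ is the true threshold for \eqref{est}.

\begin{theorem}\label{sharp}
Let $0<\varrho<1$. There is $c>0$ such that, for all small $\nu>0$, \eqref{NS} has a solution $(U_\nu,\Pi_\nu)$ in $Q(1)$, smooth up to the boundary, with
\begin{equation}\label{ring}
\iint_{Q(\varrho)}|\curl U_\nu|^2\ge\frac c\nu,\qquad
\|U_\nu\|_{L^p_tL^q_x(Q(1))}\le C_q\,\nu^{\frac2p+\frac3q-2}
\end{equation}
for all $1\le p\le\infty$ and $1<q\le\infty$. Moreover, $\|\Pi_\nu\|_{L^1(Q(1))}\to0$ as $\nu\to0$.
\end{theorem}

\begin{remark}
If $2/p+3/q>2$, smallness in $L^p_tL^q_x(Q(1))$ therefore gives no interior bound on $\omega$, even in $L^2$, and even if the pressure is small as in \eqref{HWZ}. This includes $L^p(Q(1))$ for every $1\le p<5/2$. On the line $2/p+3/q=2$ the norms in \eqref{ring} stay bounded. Hence the Caccioppoli inequalities of \cite{JWZ,WWZ,LWZ}, which hold for solutions of any size, do not extend to this line.
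\end{remark}

\begin{remark}
Two questions are not settled here. First, we do not know whether smallness of the Lebesgue norm $L^p_tL^q_x$ alone suffices when $2/p+3/q=2$ and $p>1$. For $L^{5/2}(Q(1))$ we miss this by the logarithms in Corollary \ref{cor}. Second, the solutions in Theorem \ref{sharp} are smooth flows driven from outside $B(1)$. They disprove the estimate beyond the line. They do not disprove the bare assertion that $u$ is bounded, which would require a singular solution.
\end{remark}

Let us describe the proofs. A vortex ring of size $r$ and speed $U$ lives for a time $r^2$ and travels a distance $Ur^2$. This distance is also the size of its norm in every $L^p_tL^q_x$ with $2/p+3/q=2$. The picture suggests that \eqref{H} limits how far energy can be carried into the ball, the Lorentz index $1$ adding up the distances covered at different scales. Accordingly, we prove Proposition \ref{prop} by following a large value of $E$ backwards in time through a chain of balls. Their radii are read off from $u$, in the manner of Tao's frequency envelopes \cite{Tao}. By \eqref{H} the chain is too short to leave $Q(1)$, while the energy along it tends to infinity.

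Subtracting a harmonic gradient $h$ from $u$ to eliminate the nonlocal pressure is Wolf's idea \cite{Wolf}; see also \cite{Kwon}. The restriction $p\ge2$ in \eqref{LWZ} comes from the term $h\cdot\nabla h$. This term is a gradient, and we arrange for it to cancel, so that only an $L^1$ norm of $h$ in time is needed. To pass to small scales with such a drift we use moving frames, as Vasseur \cite{V} and Vasseur and Yang \cite{VY} do. Theorem \ref{sharp} relies on a localized form of the Helmholtz--Lamb formula for the speed of a vortex ring \cite[Art.~162]{Lamb} and on the bounds of Feng and \v Sver\'ak \cite{FS}. A far more precise description of thin viscous rings, on a shorter time scale, is given in \cite{GS}.

Section \ref{s2} contains the local energy estimates. Proposition \ref{prop} is proved in Section \ref{s3}, Theorem \ref{main} and Corollary \ref{cor} in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}.

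\medskip
\noindent{\bf Notations:} $B(x,r)$ is the open ball, $B(r)=B(0,r)$ and $Q(x,t,r)=B(x,r)\times(t-r^2,t)$. A \emph{harmonic gradient} is a field $\nabla H$ with $\Delta H=0$. The positive constants $C$ and $c$ may change from line to line. They are absolute in Section \ref{s2} and in Proposition \ref{decay}, and may depend on $p$ elsewhere in Sections \ref{s3} and \ref{s4}. Other dependences are shown by subscripts.

\section{Preliminaries}\label{s2}

\begin{definition}\label{def}
Let $B$ be a ball and $I$ a bounded interval. A pair $(u,\Pi)$ is a \emph{suitable weak solution} in $B\times I$ if
$$u\in L^\infty(I;L^2(B))\cap L^2(I;H^1(B)),\qquad \Pi\in L^{3/2}(B\times I),$$
and \eqref{NS} and \eqref{LEI} hold in the sense of distributions.
\end{definition}

We always take the representative of $u$ which is weakly continuous from $\overline I$ to $L^2(B)$. By the Helmholtz decomposition,
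\begin{equation}\label{dual}
[f]_B=\sup\Big\{\int f\cdot\varphi:\ \varphi\in C_c^\infty(B),\ \Div\varphi=0,\ \|\varphi\|_{L^2}\le1\Big\}.
\end{equation}
Thus $[f]_B$ increases with $B$, and $t\mapsto[u(t)]_B$ is lower semicontinuous. In particular, the supremum in \eqref{Edef} equals the essential supremum. If $\Div f=0$, the minimizer $H$ in \eqref{Edef} is harmonic.

\begin{lemma}\label{cover}
For $R/8\le r\le R$,
$$[f]_{B(x,R)}\le CR\|\curl f\|_{L^2(B(x,R))},\qquad [f]_{B(x,R)}\le C\sup_{y\in B(x,R)}[f]_{B(y,r)} .$$
\end{lemma}

\begin{proof}
By the Bogovski\u{\i} operator for differential forms \cite{CM}, each $\varphi$ in \eqref{dual} equals $\curl A$ with $A\in C_c^\infty(B(x,R))$ and $R^{-1}\|A\|_{L^2}+\|\nabla A\|_{L^2}\le C$. Integration by parts gives the first bound. For the second, take a partition of unity $\{\chi_i\}$ on $B(x,R)$ with at most $C$ members, where $\chi_i\in C_c^\infty(B(y_i,r))$, $y_i\in B(x,R)$ and $|\nabla\chi_i|\le C/R$. Then write $\varphi=\sum_i\curl(\chi_iA)$ and apply \eqref{dual} in each small ball.
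\end{proof}

Next we construct a smoothing projection onto harmonic gradients. Fix $\vartheta\in C_c^\infty(7/4,2)$ with $\int\vartheta=1$. For a vector field $f$ on $B(2)$ and $|x|<7/4$, set
$$G_f(x)=\int\vartheta(|y|)\frac{|y|^2-|x|^2}{4\pi|y||x-y|^3}\;y\cdot f(y)\,dy,\qquad Sf(x)=\int_0^1(\nabla G_f)(sx)\,ds .$$
Since $G_f$ is harmonic, $Sf$ is a harmonic gradient. The kernel of $S$ is smooth, and its support in $y$ lies in a fixed compact subset of $B(2)$. So $S$ acts on distributions, and for every multi-index $\alpha$,
\begin{equation}\label{smooth}
\|S\partial^\alpha f\|_{C^2(\overline{B(3/2)})}\le C_\alpha\|f\|_{L^1(B(2))} .
\end{equation}
If $f$ is a harmonic gradient in $B(2)$, then $Sf=f$. Indeed, $x\cdot f$ is harmonic, so $G_f=x\cdot f$ by Poisson's formula, and $(\nabla G_f)(sx)=\frac d{ds}\big(sf(sx)\big)$.

Let $S_{x,r}$ be the operator obtained from $S$ by the translation and dilation which take $B(2)$ to $B(x,2r)$. For a divergence free field $u$ on $B(x,4d)$ we define
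\begin{equation}\label{hw}
h=S_{x,2d}\,u,\qquad w=u-h,\qquad m=\|h\|_{L^\infty(B(x,3d))}+d\|\nabla h\|_{L^\infty(B(x,3d))} .
\end{equation}

\begin{lemma}\label{split}
With this notation, $m\le Cd^{-3}\|u\|_{L^1(B(x,4d))}$ and
$$\|w\|_{L^2(B(x,3d))}\le C[u]_{B(x,4d)},\qquad \|w\|_{L^6(B(x,3d))}\le C\|\omega\|_{L^2(B(x,4d))} .$$
\end{lemma}

\begin{proof}
Take $x=0$ and $d=1$. The bound on $m$ is \eqref{smooth}. Write $u=w_0+\nabla H$, with $H$ harmonic and $\|w_0\|_{L^2(B(4))}=[u]_{B(4)}$. Then $w=w_0-S_{0,2}w_0$, which gives the $L^2$ bound. As $\Div w_0=0$ and $\curl w_0=\omega$, we also have
$$\|w\|_{H^1(B(3))}\le C\big(\|\omega\|_{L^2(B(4))}+\|w_0\|_{L^2(B(4))}\big).$$
Lemma \ref{cover} and the Sobolev inequality finish the proof.
\end{proof}

We shall need to subtract a regular field in \eqref{LEI}. Let $k\in W^{1,3/2}_tC^2_x$ be a harmonic gradient at each time, and put $v=u-k$. Testing \eqref{NS} with multiples of $k$ gives
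$$(\partial_t-\Delta)(u\cdot k)+2\nabla u:\nabla k+\Div\big((u\cdot k)u+\Pi k\big)=u\cdot(\partial_tk+u\cdot\nabla k).$$
Also, $(\partial_t-\Delta)|k|^2+2|\nabla k|^2+\Div(|k|^2u)=2k\cdot(\partial_tk+u\cdot\nabla k)$. Together with \eqref{LEI}, these identities yield
\begin{equation}\label{LEIk}
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\Div\big(|v|^2u+2\Pi v\big)\le-2v\cdot(\partial_tk+u\cdot\nabla k).
\end{equation}
The point of the next lemma is that $m$ enters only to the first power.

\begin{lemma}\label{energy}
Let $(u,\Pi)$ be a suitable weak solution in $B(x,4d)\times(t_0,t_1)$, and define $h,w,m$ by \eqref{hw} at each time. The integrals below are taken over $B(x,3d)\times(t_0,t_1)$.
\begin{enumerate}[\rm(i)]
\item If $\zeta:[t_0,t_1]\to[0,1]$ is Lipschitz, $\zeta(t_0)=0$, and $\zeta=1$ on a closed interval $I$ of positive length, then
$$E(B(x,d),I)\le C\iint\Big\{\Big(\frac1{d^2}+|\zeta'|+\frac md\Big)|w|^2+\frac{|w|^3}d\Big\}.$$
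\item If $t_1-t_0=d^2$ and $0<\theta\le1/2$, then
$$E\big(B(x,\theta d),[t_1-\theta^2d^2,t_1]\big)\le\frac{C\theta^3}{d^2}\iint|w|^2+\frac{C_\theta}d\iint\big(m|w|^2+|w|^3\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $x=0$, $d=1$ and $t_1=0$. Write $\|\cdot\|_s$ for the norm of $L^s(B(3))$. Put
$$F=w\otimes w+w\otimes h+h\otimes w,\qquad P=(-\Delta)^{-1}\partial_i\partial_j(\mathbf 1_{B(3)}F_{ij}),\qquad P_0=\Pi+\tfrac12|h|^2-P .$$
Because $h\cdot\nabla h=\frac12\nabla|h|^2$, the equation reads
$$\partial_tu=\Delta w-\Div F-\nabla P-\nabla P_0\quad\text{in }B(3).$$
Taking the divergence shows that $P_0$ is harmonic there. By the Calder\'on--Zygmund theorem, $P=P_1+P_2$ with $\|P_1\|_{3/2}\le C\|w\|_3^2$ and $\|P_2\|_2\le Cm\|w\|_2$.

On $B(3/2)$, let $k=Su=h+Sw$ and $v=u-k=w-Sw$. Since $S\nabla P_0=\nabla P_0$,
$$\partial_tk=f_0+f_1-\nabla P_0,\qquad f_0=S\Delta w,\qquad f_1=-S(\Div F+\nabla P).$$
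By \eqref{smooth}, $k\in W^{1,3/2}_tC^2_x$, and on $B(3/2)$ we have
$$|f_0|+|Sw|+|\nabla Sw|\le C\|w\|_1,\qquad |f_1|\le C\big(\|w\|_3^2+m\|w\|_2\big).$$
Insert $\Pi=P+P_0-\frac12|h|^2$ in \eqref{LEIk}. The terms containing $P_0$ cancel, and so do those containing $h\cdot\nabla h$. What remains is
\begin{equation}\label{LEIv}
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\Div\big(|v|^2u+2Pv\big)\le-2v\cdot\big(f_0+f_1+w\cdot\nabla h+u\cdot\nabla Sw\big).
\end{equation}
Let $\phi\ge0$ be supported in $B(3/2)$ in space and vanish at $t=t_0$. We test \eqref{LEIv} with $\phi$, and use $|u|\le|w|+m$ and $\|v\|_{L^s(B(3/2))}\le C\|w\|_s$. For almost every $t$ this gives
\begin{equation}\label{tested}
\begin{aligned}
\int|v|^2\phi\,(x,t)\,dx+2\int_{t_0}^t\!\int|\nabla v|^2\phi\le{}&\iint|v|^2|\partial_t\phi+\Delta\phi|+2\iint|f_0||v|\phi\\
&+C\sup(\phi+|\nabla\phi|)\iint\big(m|w|^2+|w|^3\big).
\end{aligned}
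\end{equation}
Note that $[u]_B\le\|v\|_{L^2(B)}$ for $B\subset B(3/2)$, and that $\omega=\curl v$. Fix a cutoff $\chi\in C_c^\infty(B(3/2))$ equal to $1$ on $B(1)$. The choice $\phi=\zeta\chi$ proves (i).

For (ii), take $\zeta=\min\{1,2(t+1)\}$ and, as in \cite{CKN},
$$\phi=\zeta\chi\,(\theta^2-t)^{-3/2}\exp\Big(-\frac{|x|^2}{4(\theta^2-t)}\Big).$$
Then $\phi\ge c\theta^{-3}$ on $Q(\theta)$, $|\partial_t\phi+\Delta\phi|\le C$, $\phi+|\nabla\phi|\le C_\theta$ and $\int\phi\,dx\le C$. By the last bound,
$$2\iint|f_0||v|\phi\le\frac14\operatorname*{ess\,sup}_t\int|v|^2\phi\,dx+C\iint|w|^2 .$$
The first term is absorbed by the left side of \eqref{tested}, and (ii) follows.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{s3}

We first put \eqref{H} in a discrete form. Let
$$a(t)=\|u_1(t)\|_{L^\infty(B(1))},\qquad g(t)=\|u_2(t)\|_{L^{q,\infty}(B(1))}.$$
Up to a null set, $(-1,0)$ is a disjoint union of sets $T_j$, $j\ge0$, such that $|T_j|=\frac34\,4^{-j}$ and $g\le g^*(4^{-j-1})$ on $T_j$. Put $\gamma_j=4^{-j/p}g^*(4^{-j-1})$. After replacing $\eps$ by $C\eps$, we have
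\begin{equation}\label{H2}
|T_j|\le4^{-j},\qquad g\le\gamma_j4^{j/p}\ \text{ on }T_j,\qquad \int_{-1}^0a+\sum_j\gamma_j\le\eps\le1 .
\end{equation}
We may assume that $q\le2$, that is, $p\ge4$. Indeed, if $q>2$, then for $t\in T_j$ we move into $u_1$ the part of $u_2$ where $|u_2|\le\gamma_j4^j$. This increases $\int a$ by at most $\sum\gamma_j$. Since $q/p=q-3/2$, the squared $L^2$ norm of the remaining part is at most
$$Cg^q(\gamma_j4^j)^{2-q}\le C\gamma_j^24^{j/2}.$$
So \eqref{H2} holds with $(p,q)=(4,2)$, again up to a constant factor in $\eps$.

We use parameters $\kappa\in(0,1)$ and $L,n_0\in\mathbb N$, and we set $\sigma=\min\{1/L,1/(6p)\}\le1/24$. They are fixed in this order: first $\kappa$ small and $L$ large, then $n_0$ large, and finally $\eps_0$ small. Until they are fixed, $C$ does not depend on them. For $n\ge n_0$ define
$$d_n=2^{-\sigma n}+\eps^{-1/2}\sum_j2^{-\sigma|n-j|}\gamma_j,\qquad \tau_n=2^{-n/2},\qquad \Psi_n=2^nd_n^2 .$$
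Then $\tau_n\le d_n$, $\Psi_n\to\infty$, and
\begin{equation}\label{env}
\tfrac12\le d_{n'}/d_n\le2\quad\text{if }|n-n'|\le L,\qquad\qquad \gamma_j/d_n\le\eps^{1/2}2^{\sigma|n-j|} .
\end{equation}
Moreover, $\sum_{n\ge n_0}d_n\le C_\sigma(2^{-\sigma n_0}+\eps^{1/2})$, which we can make as small as we like. In particular, we require
\begin{equation}\label{budget}
\sum_{n\ge n_0}d_n+\frac{6L\eps}\kappa\le\frac1{100},\qquad \eps\le\frac\kappa2\,2^{-\sigma(n_0+L)} .
\end{equation}

At level $n$ we measure time intervals by
$$\mu_n(I)=\frac{|I|}{\tau_n}+\frac1{\kappa d_n}\int_Ia .$$
Let $I_n(t)$ be the closed interval with right endpoint $t$ and $\mu_n(I_n(t))=1$. Its length is positive and at most $\tau_n$. For $|x|\le\frac9{10}$, $-\frac9{10}\le t\le0$ and $n\ge n_0$, we call the triple $(x,t,n)$ \emph{bad} if
$$E\big(B(x,d_n),I_n(t)\big)>\Psi_n .$$

\begin{lemma}\label{step}
The parameters can be chosen, depending only on $p$, so that the following holds. If $(x,t,n)$ is bad, $|x|\le\frac45$ and $t\ge-\frac45$, then there is a bad triple $(x',t',n')$ with $|x'-x|\le4d_n$ and $t-3d_n\le t'\le t$, such that one of these alternatives holds:
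\begin{enumerate}[\rm(a)]
\item $n'=n+1$;
\item $n'=n-L\ge n_0$ and $\int_{t'}^ta\ge\kappa d_n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is no such triple. We drop the index $n$ from $d_n,\tau_n,\Psi_n$. Let $I''$, $I'$ and $I=I_n(t)$ be consecutive closed intervals, listed from left to right, each of $\mu_n$-measure $1$. Their union $J$ satisfies $|J|\le3\tau$ and $\int_Ja\le3\kappa d$.

Since $\mu_{n+1}\le2\mu_n$, at most six intervals $I_{n+1}(t')$ with $t'\in J$ cover $J$. No triple $(x',t',n+1)$ with $x'\in B(x,4d)$ and $t'\in J$ is bad. Hence Lemma \ref{cover} and \eqref{env} give $E(B(x,4d),J)\le C\Psi$. Define $h,w,m$ by \eqref{hw}, and write $\|\cdot\|_s$ for the norm of $L^s(B(x,3d))$. By Lemma \ref{split},
\begin{equation}\label{apriori}
\sup_J\|w\|_2^2+\int_J\|w\|_6^2\le C\Psi,\qquad m\le C(a+d^{-3/q}g)\le C(a+d^{-2}g).
\end{equation}
We now estimate the terms in Lemma \ref{energy}(i), applied on $J$.

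\emph{The quadratic terms.} By \eqref{H2}, $\|g\|_{L^p}\le1$. As $p\ge4$, this gives $\int_Jg\le C\tau^{3/4}$. Using $d\ge2^{-n/24}$, we obtain
\begin{equation}\label{quad}
\int_J\Big(\frac1{d^2}+\frac{a+m}d\Big)\|w\|_2^2\le C\Big(\frac\tau{d^2}+\kappa+\frac{\tau^{3/4}}{d^3}\Big)\Psi\le C\big(\kappa+2^{-n/4}\big)\Psi .
\end{equation}

\emph{The cubic term.} Let $b=w\mathbf 1_{\{|w|>2(a+m)\}}$. Since $|w|\le a+m+|u_2|$, we have
$$|b|\le\min\{|w|,2|u_2|\},\qquad |w|^3\le2(a+m)|w|^2+|b|^3 .$$
Interpolating between $L^6$ and either $L^2$ or $L^{q,\infty}$ gives the two bounds
$$\|b\|_3^3\le\|w\|_2^{3/2}\|w\|_6^{3/2},\qquad \|b\|_3^3\le Cg^{\frac{3q}{6-q}}\|w\|_6^{\frac{6(3-q)}{6-q}} .$$
The last exponent is less than $2$, because $q>3/2$. We apply Young's inequality to each bound, using $\|w\|_2^2\le C2^nd^2$ in the first and $3q/(2q-3)=3p/2$ in the second. The result is
$$\frac1d\|b\|_3^3\le\kappa\|w\|_6^2+C_\kappa d^2\min\big\{8^n,(g/d)^{3p/2}\big\}.$$
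On $T_{n+i}$, \eqref{H2} and \eqref{env} give
$$(g/d)^{3p/2}\le8^{n+i}\eps^{3p/4}2^{3p\sigma|i|/2}\le8^{n+i}\eps\,2^{|i|/2}.$$
Therefore
$$\int_{-1}^0\min\big\{8^n,(g/d)^{3p/2}\big\}\,dt\le2^n\eta(\eps),\qquad \eta(\eps):=\sum_{i\in\mathbb Z}\min\big\{4^{-i},\eps\,2^{i+|i|/2}\big\}.$$
By dominated convergence, $\eta(\eps)\to0$ as $\eps\to0$. With \eqref{apriori} and \eqref{quad}, we conclude that
\begin{equation}\label{cubic}
\frac1d\int_J\|w\|_3^3\le\big(C\kappa+C2^{-n/4}+C_\kappa\eta(\eps)\big)\Psi .
\end{equation}

\emph{The time cutoff.} Suppose first that $|I'|\ge\tau/2$. Let $\zeta$ rise linearly from $0$ to $1$ on $I'$ and be constant on either side. Since $\tau^{-1}|w|^2\le d^{-1}|w|^3+d^2\tau^{-3}$ and $d^5\tau^{-2}=d^3\Psi$,
$$\int_J|\zeta'|\,\|w\|_2^2\le\frac2d\int_J\|w\|_3^3+Cd^3\Psi .$$
Suppose instead that $|I'|<\tau/2$. Then $\int_{I'}a>\kappa d/2$, and \eqref{budget} forces $n>n_0+L$. As (b) has been excluded, no triple $(x',t',n-L)$ with $x'\in B(x,4d)$ and $t'\in I''$ is bad. Lemmas \ref{cover} and \ref{split} and \eqref{env} give $\|w\|_2^2\le C\Psi_{n-L}\le C2^{-L}\Psi$ on $I''$. In this case we let $\zeta$ rise on $I''$, and obtain
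$$\int_J|\zeta'|\,\|w\|_2^2\le C2^{-L}\Psi .$$

In both cases Lemma \ref{energy}(i), \eqref{quad} and \eqref{cubic} yield
$$E(B(x,d),I)\le\big(C\kappa+C2^{-L}+C2^{-n_0/4}+Cd^3+C_\kappa\eta(\eps)\big)\Psi .$$
Choosing the parameters in the order stated, we make the bracket less than $1$. Then $(x,t,n)$ is not bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We claim that no triple $(x_0,t_0,n_0)$ with $|x_0|\le\frac34$ and $t_0\ge-\frac34$ is bad. Otherwise, apply Lemma \ref{step} repeatedly to obtain bad triples $(x_i,t_i,n_i)$, and consider
$$\Phi_i=\sum_{n\ge n_i}d_n+\frac{6L}\kappa\int_{-1}^{t_i}a\ \ge0 .$$
In a step of type (a), the sum decreases by $d_{n_i}$ and the integral does not increase. In a step of type (b), the sum increases by at most $2Ld_{n_i}$, while the second term decreases by at least $3Ld_{n_i}$. So $\Phi_{i+1}\le\Phi_i-d_{n_i}$ in both cases, and by \eqref{budget},
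$$\sum_id_{n_i}\le\Phi_0\le\frac1{100}.$$
It follows that $|x_i|\le\frac45$ and $t_i\ge-\frac45$ at every stage, so the construction never stops. Hence $d_{n_i}\to0$, which implies $n_i\to\infty$ and $\Psi_{n_i}\to\infty$. This is impossible, because every bad triple satisfies
$$\Psi_{n_i}<\|u\|_{L^\infty_tL^2_x(Q(1))}^2+\|\omega\|_{L^2(Q(1))}^2<\infty .$$
The claim is proved.

Now $\Psi_{n_0}\le2^{n_0}$ and $d_{n_0}\ge2^{-\sigma n_0}$, and \eqref{budget} gives $|I_{n_0}(t)|\ge\tau_{n_0}/2$. Fix $\rho$ with $4\rho\le2^{-\sigma n_0}$ and $4\rho^2\le\tau_{n_0}$. For $|x|\le\frac34$ and $t\ge-\frac34$ we then have
$$E\big(B(x,4\rho),[t-2\rho^2,t]\big)\le C .$$
Use \eqref{hw} with $d=\rho$. On $B(x,3\rho)\times(t-2\rho^2,t)$, Lemma \ref{split} bounds $w$ in $L^\infty_tL^2_x\cap L^2_tL^6_x$, and hence in $L^{10/3}$. It also gives
$$\int m\,dt+\iint|w|\le C\|u\|_{L^1(Q(1))}\le C\eps .$$
Consequently,
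$$\iint|w|^3\le\Big(\iint|w|\Big)^{1/7}\Big(\iint|w|^{10/3}\Big)^{6/7}\le C\eps^{1/7},\qquad \iint m|w|^2\le C\eps .$$
Since $|w|^2\le|w|+|w|^3$, one more application of Lemma \ref{energy}(i) completes the proof.
\end{proof}

\section{Induction in moving frames and proof of Theorem \ref{main}}\label{s4}

The following proposition carries the smallness of $E$ from one scale to all smaller ones.

\begin{prop}\label{decay}
There is an absolute constant $\delta_0>0$ with the following property. If $(u,\Pi)$ is a suitable weak solution in $Q(1)$ and
$$E(B(1),[-1,0])^{1/2}+\|u\|_{L^1(Q(1))}\le\delta\le\delta_0,$$
then $[u(0)]_{B(r)}\le C\delta r$ for $0<r\le1$.
\end{prop}

\begin{proof}
For any suitable weak solution in $Q(1)$, use \eqref{hw} with $x=0$ and $d=1/4$, and set
$$A=E(B(1),[-1,0])^{1/2},\qquad \Theta=\int_{-1}^0\|\nabla h\|_{L^\infty(B(3/4))}\,dt,\qquad V=\int_{-1}^0|h(0,t)|\,dt .$$
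By Lemma \ref{split}, $w$ is bounded by $CA$ in $L^\infty_tL^2_x\cap L^2_tL^6_x$. Also $\int m\,dt\le C(\Theta+V)$. So for $\theta\le1/16$, Lemma \ref{energy}(ii) gives
$$\theta^{-1}E\big(B(2\theta),[-\theta^2,0]\big)\le\big(C\theta^2+C_\theta(A+\Theta+V)\big)A^2 .$$
Fix $\theta$, and then $\delta_1\le\theta$, so that the right side is at most $\theta A^2$ whenever
\begin{equation}\label{ind}
A+\Theta+V\le\delta_1 .
\end{equation}

Assume \eqref{ind}, and let $X(t)=\int_0^th(0,s)\,ds$. Then $|X|\le V\le\theta$, and $X''\in L^{3/2}$ by \eqref{NS} and \eqref{smooth}. With $s=\theta^2t$, define
$$\tilde u(x,t)=\theta\big\{u(\theta x+X(s),s)-X'(s)\big\},\qquad \tilde\Pi(x,t)=\theta^2\big\{\Pi(\theta x+X(s),s)+\theta x\cdot X''(s)\big\}.$$
This is a suitable weak solution in $Q(1)$. Indeed, its local energy inequality is \eqref{LEIk} with $k=X'$, written in the new variables.

Let $\tilde h,\tilde A,\tilde\Theta,\tilde V$ be the quantities associated with $\tilde u$. Constants are gradients and $B(X(s),\theta)\subset B(2\theta)$, so $\tilde A^2\le\theta A^2$. Since $S$ reproduces harmonic gradients,
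$$\tilde h(x,t)=\theta\big\{h(\theta x+X(s),s)-h(0,s)\big\}+\theta\,S_{0,1/2}\big[w(\theta\,\cdot+X(s),s)\big](x).$$
The last term and its gradient are bounded by $C_\theta A$ on $B(3/4)$. Therefore
$$\tilde A\le\theta^{1/2}A,\qquad \tilde\Theta\le\Theta+C_\theta A,\qquad \tilde V\le\theta^{-1}\Theta V+C_\theta A\le V+C_\theta A .$$

We iterate this construction, starting from $u^{(0)}=u$, for which $\Theta+V\le C\delta$. By induction, the $j$th solution $u^{(j)}$ satisfies
$$A_j\le\theta^{j/2}\delta,\qquad \Theta_j+V_j\le C\delta+2C_\theta\delta\sum_{i<j}\theta^{i/2},$$
and \eqref{ind} holds at every step if $\delta_0$ is small. Since $X(0)=0$ at each step, $u^{(j)}(x,0)$ differs from $\theta^ju(\theta^jx,0)$ by a constant. Hence $[u(0)]_{B(\theta^j)}\le\theta^{j/2}A_j\le\delta\theta^j$. Monotonicity in the radius finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
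By Proposition \ref{prop}, for small $\eps$ we may apply Proposition \ref{decay}, after rescaling, in each $Q(x,t,\rho)$ with $|x|\le\frac34$ and $-\frac34\le t\le0$. Fix $(x_0,t_0)\in\overline{Q(1/2)}$ and rescale $Q(x_0,t_0,\rho)$ to $Q(4)$. With $\delta=C\eps^{1/14}$, the rescaled solution satisfies $\|u\|_{L^1(Q(4))}\le\delta$ and
\begin{equation}\label{allscales}
[u(t)]_{B(x,r)}\le\delta r\qquad\text{for }|x|\le2,\ 0<r\le4,\ -16\le t\le0 .
\end{equation}
It suffices to prove that $u$ is bounded on $Q(1/4)$ and that $|\omega|\le C\|u\|_{L^1(Q(1))}$ there. Use \eqref{hw} with $x=0$ and $d=1$. Then $\int m\,dt\le C\delta$, and $\|w(t)\|_{L^2(B(3))}\le C\delta$ for all $t$.

\emph{Step 1: a Morrey bound.} Let $|x|\le2$ and $r\le1$. By \eqref{allscales}, $w(t)$ lies within $\delta r$ of a harmonic field in $L^2(B(x,r))$. Hence, for $0<\lambda<1$,
$$\|w(t)\|_{L^2(B(x,\lambda r))}\le C\lambda^{3/2}\|w(t)\|_{L^2(B(x,r))}+C\delta r .$$
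Fixing $\lambda$ with $C\lambda^{1/2}\le\frac12$ and iterating, we get
\begin{equation}\label{morrey}
\|w(t)\|_{L^2(B(x,r))}\le C\delta r .
\end{equation}

\emph{Step 2: boundedness.} The field $h$ is bounded, because $u\in L^\infty_tL^2_x$. So $\|u(t)\|_{L^2(B(x,r))}\le Nr$ for some finite $N$, which may depend on the solution. By the Gagliardo--Nirenberg inequality,
$$\frac1{r^2}\iint_{Q(x,t,r)}|u|^3\le CN^{3/2}\Big(\iint_{Q(x,t,r)}|\nabla u|^2\Big)^{3/4}+CN^3r^{3/2}.$$
The right side tends to $0$ with $r$, uniformly for $(x,t)\in\overline{Q(2)}$. Wolf's criterion \eqref{wolf} shows that $u\in L^\infty(Q(2))$. By Serrin's theorem \cite{Serrin}, all spatial derivatives of $u$ are then bounded on $Q(1)$. The vorticity equation shows that $\omega$ is continuous on $\overline{Q(1)}$.

\emph{Step 3: the estimate.} Let $M(t)=\int_{-1}^tm$, so that $M\le C\delta\le\frac14$. For $i\ge1$ put
$$\Omega_i=\big\{(x,t):\ |x|+M(t)\le1-2^{-i},\ -1+2^{-i}\le t\le0\big\},\qquad W_i=\sup_{\Omega_i}|\omega| .$$
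By Step 2, the sequence $W_i$ is bounded. Take $(x_1,t_1)\in\Omega_i$ and $r=2^{-i-1}$. Solve $Y'(s)=h(Y(s),t_1+s)$ backwards from $Y(0)=x_1$. Since $|Y(s)|\le|x_1|+M(t_1)-M(t_1+s)$, the point $(Y(s)+y,t_1+s)$ lies in $\Omega_{i+1}$ for all $(y,s)\in Q(r)$. We denote evaluation at this point by a hat. Then
$$\partial_s\hat\omega-\Delta\hat\omega=\curl\big((\hat u-Y')\times\hat\omega\big),\qquad |\hat u-Y'|\le|\hat w|+m(t_1+s)|y| .$$
Let $\Gamma$ be the backward heat kernel with pole at $(0,0)$. Let $\chi$ be a standard cutoff, equal to $1$ on $Q(r/2)$ and vanishing near the parabolic boundary of $Q(r)$. Testing the equation with $\chi\Gamma$ gives
$$|\omega(x_1,t_1)|\le\Big|\iint_{Q(r)}\hat\omega\,(\partial_s+\Delta)(\chi\Gamma)\Big|+W_{i+1}\iint_{Q(r)}|\nabla(\chi\Gamma)|\big(|\hat w|+m|y|\big).$$
In the first term we write $\hat\omega=\curl\hat u$ and integrate by parts. This bounds it by $Cr^{-6}\|u\|_{L^1(Q(1))}$. For the second we use $|\nabla(\chi\Gamma)|\le C|s|^{-2}e^{-|y|^2/(8|s|)}$. Applying \eqref{morrey} on dyadic balls, we find
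$$\int|\nabla(\chi\Gamma)|\,|\hat w|\,dy\le C\delta|s|^{-3/4},\qquad \int|\nabla(\chi\Gamma)|\,|y|\,dy\le C .$$
Altogether,
$$W_i\le C\,64^i\|u\|_{L^1(Q(1))}+C\delta W_{i+1}.$$
For small $\delta$, iteration gives $W_1\le C\|u\|_{L^1(Q(1))}$. Since $Q(1/4)\subset\Omega_1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $k\in\mathbb Z$ let $G_k=\{2^k<|u|\le2^{k+1}\}\subset Q(1)$, $r_k=|G_k|^{1/5}$ and $\ell_k=2^kr_k^2$. We first show that \eqref{H} holds with $(p,q)=(4,2)$ and with $C\sum\ell_k$ in place of $\eps$.

Let $m_k(t)$ be the measure of the section of $G_k$ at time $t$, so that $\int m_k=r_k^5$. Assign $u\mathbf 1_{G_k}$ to $u_1$ at the times when $m_k(t)>r_k^3$, and to $u_2$ at the other times. The first set of times has measure at most $r_k^2$, whence $\|u_1\|_{L^1_tL^\infty_x}\le2\sum\ell_k$. The function $f_k=m_k^{1/2}\mathbf 1_{\{m_k\le r_k^3\}}$ satisfies
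$$f_k^*(s)\le\min\{r_k^{3/2},r_k^{5/2}s^{-1/2}\}.$$
Thus $\|f_k\|_{L^{4,1}}\le Cr_k^2$, and the triangle inequality gives $\|u_2\|_{L^{4,1}_tL^2_x}\le C\sum\ell_k$.

Case (1) follows, since $\sum\ell_k\le C\|u\|_{L^{5/2,1}}$. In cases (2) and (3) we have $\sum\ell_k^{5/2}\le\iint|u|^{5/2}\le\eps$. So $\sum_{k<0}\ell_k\le\sum_{k<0}\min\{C2^k,\eps^{2/5}\}$, which tends to $0$ with $\eps$. In case (2), H\"older's inequality gives
$$\sum_{k\ge0}\ell_k\le\Big(\sum_{k\ge0}(1+k)^\beta\ell_k^{5/2}\Big)^{2/5}\Big(\sum_{k\ge0}(1+k)^{-2\beta/3}\Big)^{3/5}\le C_\beta\,\eps^{2/5}.$$
In case (3), put $\Lambda=\log(e+\iint|u|^{10/3})\ge1$. Then $\ell_k\le e^{2\Lambda/5}2^{-k/3}$. Splitting the sum at $k=N\Lambda$, where $N\ge1$, we get
$$\sum_{k\ge0}\ell_k\le(2N)^{3/5}\eps^{2/5}+Ce^{2\Lambda/5}2^{-N\Lambda/3}.$$
This is small, uniformly in $\Lambda$, if we take $N$ large and then $\eps$ small.

In case (4) with $(p,q)=(1,\infty)$, take $u_2=0$. If $2/p+3/q<2$, choose $1<\tilde p<p$ and $3/2<\tilde q<q$ with $2/\tilde p+3/\tilde q=2$. Then $L^p_tL^q_x\subset L^{\tilde p,1}_tL^{\tilde q,\infty}_x$ on $Q(1)$, and we take $u_1=0$.
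\end{proof}

\section{Vortex rings and proof of Theorem \ref{sharp}}\label{s5}

We create a ring of unit size in a fluid of viscosity $\nu\le1$, show that it travels a distance of order $1/\nu$, and then rescale. In this section $(r,\theta,z)$ are cylindrical coordinates, $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, and constants do not depend on $\nu$ or $t$.

Fix a nonzero, radially nonincreasing function $\psi\in C_c^\infty(B(1))$. Fix also $\beta\in C_c^\infty(0,t_0)$ with $\beta\ge0$ and $\int\beta=1$, where $t_0\le1$ is chosen in Lemma \ref{bounds}. Consider
\begin{equation}\label{forced}
u_t-\nu\Delta u+u\cdot\nabla u+\nabla\Pi=\beta(t)\psi e_3,\qquad \Div u=0,\qquad u=0\ \text{ for }t\le0 .
\end{equation}
The data are axisymmetric without swirl. Hence there is a global smooth solution of finite energy with the same symmetry \cite{LMNP}, and
\begin{equation}\label{pressure}
\Pi=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)-\beta(-\Delta)^{-1}\partial_3\psi .
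\end{equation}
The vorticity solves a linear parabolic system with bounded smooth coefficients and a compactly supported source. So it decays rapidly in space, together with its derivatives. Let $A=(-\Delta)^{-1}\omega$, so that $u=\curl A$. Since $\int\omega=0$, we have $\nabla^kA=O(|x|^{-2-k})$ on bounded time intervals. This justifies the integrations by parts below.

Write $\omega=r\xi e_\theta$. Then
\begin{equation}\label{xi}
\xi_t+u\cdot\nabla\xi=\nu\Big(\Delta+\frac2r\partial_r\Big)\xi+\beta\xi_0,\qquad \xi_0=-\frac{\partial_r\psi}r\ge0 .
\end{equation}
Let $\chi(z)$ be smooth, with $\chi'$ and $\chi''$ bounded. We pair the vorticity equation with the field $\chi(z)(-x_2,x_1,0)$, whose curl is $(-\chi'x_1,-\chi'x_2,2\chi)$. This gives
\begin{equation}\label{lamb}
\frac d{dt}\int r^2\chi\xi=\int\Big\{\chi'\,(2u_z^2-u_r^2)-r\chi''u_ru_z+\nu r^2\chi''\xi+\beta r^2\chi\xi_0\Big\},
\end{equation}
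where $u_r,u_z$ are the components of $u$. For $\chi=z$ this is the Helmholtz--Lamb formula.

\begin{lemma}\label{bounds}
For all $t$ and all $1<q\le\infty$, we have $\xi\ge0$ and
\begin{equation}\label{upper}
\int(1+r^2)\xi+\|\omega\|_1+\|\omega\|_2+\int r|u|^2\le C,\qquad \|u\|_q\le C_q .
\end{equation}
If $t_0$ is small enough, there are $c_1,c_2>0$ such that
\begin{equation}\label{lower}
\int(2u_z^2-u_r^2)\ge\frac12\|u\|_2^2\ge c_1\qquad\text{for }t_0\le t\le T:=c_2/\nu .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\Delta+\frac2r\partial_r$ is the Laplacian of $\R^5$ acting on axisymmetric functions. The maximum principle gives $0\le\xi\le\|\xi_0\|_\infty$. Integrating \eqref{xi}, we get
$$\frac d{dt}\int\xi=-4\pi\nu\int_\R\xi|_{r=0}\,dz+\beta\int\xi_0,$$
so $\int\xi\le C$. The choice $\chi=1$ in \eqref{lamb} gives $\int r^2\xi\le C$. The bounds on $\|\omega\|_1=\int r\xi$ and $\|\omega\|_2^2=\int r^2\xi^2$ follow.

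The inequality of Feng and \v Sver\'ak \cite{FS},
$$\|u\|_\infty\le C\|r^2\xi\|_1^{1/4}\|\xi\|_1^{1/4}\|\xi\|_\infty^{1/2},$$
settles $q=\infty$. Now let $1<q<3/2$, let $K(x)=-x/(4\pi|x|^3)$, and put $\bar y=(-y_1,-y_2,y_3)$. Since $\omega(\bar y)=-\omega(y)$, the Biot--Savart law can be written as
$$u(x)=\frac12\int\big(K(x-y)-K(x-\bar y)\big)\times\omega(y)\,dy .$$
By scaling, $\|K(\cdot-y)-K(\cdot-\bar y)\|_q=C_q|y-\bar y|^{3/q-2}$. Hence $\|u\|_q\le C_q\int r^{3/q-1}\xi\le C_q$. The remaining exponents follow by interpolation. Next, $\|A\|_6+\|A\|_\infty\le C(\|\omega\|_1+\|\omega\|_2)$, and so
$$\int r|u|^2=\int A\cdot\curl(ru)\le\|A\|_\infty\int r^2\xi+\|A\|_6\|u\|_{6/5}\le C .$$
This proves \eqref{upper}.

We have $|u_r|=|\partial_3A|$, and the fundamental solution of $\Delta^2$ is $-|x|/(8\pi)$. Therefore
$$\|u\|_2^2=\iint\frac{\omega(x)\cdot\omega(y)}{4\pi|x-y|}\,dx\,dy,\qquad
\int u_r^2=\frac12\|u\|_2^2-\iint\frac{(x_3-y_3)^2}{8\pi|x-y|^3}\,\omega(x)\cdot\omega(y)\,dx\,dy .$$
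Since $\xi\ge0$, we have $\omega(x)\cdot\omega(y)=|\omega(x)||\omega(y)|\cos\varphi$, where $\varphi$ is the difference of the azimuthal angles. The factor $|x-y|^{-3}$ increases with $\cos\varphi$. Integrating first in $\varphi$, we see that the last double integral is nonnegative. Thus $\int u_r^2\le\frac12\|u\|_2^2$, which is the first inequality in \eqref{lower}.

Finally, let $f\ne0$ be the Leray projection of $\psi e_3$. The energy identity gives $\|u\|_2\le\|f\|_2$. Testing \eqref{forced} with $f$, we find
$$\int u(t_0)\cdot f\ge\|f\|_2^2-t_0\big(\|\nabla f\|_\infty\|f\|_2^2+\|\Delta f\|_2\|f\|_2\big).$$
For small $t_0$, independent of $\nu$, this gives $\|u(t_0)\|_2\ge\frac12\|f\|_2$. For $t\ge t_0$ we have $\frac d{dt}\|u\|_2^2=-2\nu\|\omega\|_2^2\ge-C\nu$. The second inequality in \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: the energy travels.} Let $D=c_3T$, where $c_3>0$ is a small constant. Take a bounded smooth function $\chi_1$ with $0\le\chi_1'\le1$, with $\chi_1'$ compactly supported, and with $\chi_1'=1$ on $[-3,3]$. Use \eqref{lamb} with $\chi(z)=D\chi_1(z/D)$. By Lemma \ref{bounds}, for $t_0\le t\le T$,
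$$\frac d{dt}\int r^2\chi\xi\ge c_1-2\int_{|z|>3D}|u|^2-\frac CD,\qquad \Big|\int r^2\chi\xi\Big|\le CD .$$
We integrate in time, fix $c_3$ small, and then take $\nu$ small. This gives
\begin{equation}\label{far}
\int_0^T\!\!\int_{|z|>3D}|u|^2\ge\frac{c_1T}4 .
\end{equation}
The choice $\chi=(1+z^2)^{1/2}$ in \eqref{lamb} also shows that $\int r^2|z|\xi\le CT$ for $t\le T$.

\emph{Step 2: the vorticity travels.} For $R\ge1$ let
$$Z=\{r\le R,\ |z|\le RT\},\qquad Z'=Z\cap\{|z|>2D\}.$$
For $t\le T$,
$$\|\omega\|_{L^1(Z^c)}\le\frac1R\int r^2\xi+\Big(\int\xi\Big)^{1/2}\Big(\int_{|z|>RT}r^2\xi\Big)^{1/2}\le CR^{-1/2}.$$
We have $|u|\le|K|*|\omega|$. By the Hardy--Littlewood--Sobolev inequality, any function $F$ satisfies
$$\big\||K|*F\big\|_2\le C\|F\|_{6/5}\le C\|F\|_1^{2/3}\|F\|_2^{1/3}.$$
We use this for the parts of $|\omega|$ in $Z^c$ and in $Z'$. The remaining part lies in $\{|z|\le2D\}$, and there we use $\|K\|_{L^2(|x|>D)}\le CD^{-1/2}$ and $\|\omega\|_1\le C$. We obtain
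$$\int_{|z|>3D}|u|^2\le C\Big(R^{-2/3}+D^{-1}+\|\omega\|_{L^2(Z')}^{2/3}\Big).$$
Fix $R$ large. For small $\nu$, \eqref{far} and H\"older's inequality then give $\int_0^T\!\int_{Z'}|\omega|^2\ge cT$. Also for small $\nu$, the set $Z'$ is covered by at most $C_\varrho$ balls $B(z_*e_3,\varrho D)$ with $|z_*|\ge2D$. One of them satisfies
\begin{equation}\label{ball}
\int_0^T\!\!\int_{B(z_*e_3,\varrho D)}|\omega|^2\ge c_\varrho T .
\end{equation}

\emph{Step 3: rescaling.} Define
$$U_\nu(x,t)=\frac D\nu\,u\Big(z_*e_3+Dx,\ T+\frac{D^2}\nu t\Big),\qquad
\Pi_\nu(x,t)=\frac{D^2}{\nu^2}\,\Pi\Big(z_*e_3+Dx,\ T+\frac{D^2}\nu t\Big).$$
Since $D>1$, the force vanishes on $B(z_*e_3,D)$. So $(U_\nu,\Pi_\nu)$ is a smooth solution of \eqref{NS} in $Q(1)$. Both $D$ and $T$ are constant multiples of $1/\nu$. Hence $U_\nu$ vanishes for $t\le-\nu T/D^2=-C\nu^2$, and $C\nu^2<\varrho^2$ for small $\nu$. By \eqref{ball} and \eqref{upper},
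$$\iint_{Q(\varrho)}|\curl U_\nu|^2\ge\frac{c_\varrho T}{\nu D}=\frac{c_\varrho}{c_3\nu},\qquad \|U_\nu(t)\|_q\le C_q\,\nu^{3/q-2}.$$
Integrating the second bound over a time interval of length $C\nu^2$ proves \eqref{ring}, even with the spatial norm taken over $\R^3$.

It remains to bound the pressure. By the Calder\'on--Zygmund theorem, the first term of \eqref{pressure} contributes at most $C\|U_\nu\|_{L^{9/4}(\R^3\times(-1,0))}^2\le C\nu^{4/9}$ to $\|\Pi_\nu\|_{L^1(Q(1))}$. The second term is bounded by $C\beta D^{-2}$ on $B(z_*e_3,D)$, so it contributes at most $C/(\nu D^2)\le C\nu$. Hence $\|\Pi_\nu\|_{L^1(Q(1))}\to0$.
\end{proof}

\end{document}
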